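# The Deligne–Laumon theorem for overconvergent F-isocrystals, and its extension to all relative dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazda proved a $p$-adic Deligne–Laumon theorem for smooth proper relative curves whose boundary is étale over the base. We prove the full theorem: the boundary need only be finite and flat, the curve need not be proper, and constancy of the conductor is equivalent to universal local acyclicity. We deduce this from a semicontinuity theorem and a numerical criterion for local acyclicity that hold in every relative dimension, with arbitrary singularities and wild ramification.

## 1. Introduction

### 1.1 Setting

Let $k$ be a perfect field of characteristic $p>0$. Let $K$ be a complete discretely valued field of characteristic $0$ with residue field $k$, equipped with a lift of a power of Frobenius. A *variety* is a separated $k$-scheme of finite type.

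As in [Laz], an *isocrystal* is an overconvergent isocrystal whose irreducible constituents admit Frobenius structures. Put $\mathsf D(X)=D^{b,\dagger}_{\mathrm{hol},F}(X/K)$, the category of holonomic complexes of arithmetic $\mathcal D$-modules. We write $f^*,f_*$ for $f^+,f_+$ and omit Tate twists. Isocrystals are viewed in $\mathsf D(X)$ through Abe's functor $\rho$. A complex is *lisse* if its constructible cohomology objects $\mathcal H^q$ are isocrystals.

We define local acyclicity by the usual Künneth condition (compare [Il], and [XZ] for a variant for arithmetic $\mathcal D$-modules).

**Definition.** Let $f:X\to S$ be a morphism and $M\in\mathsf D(X)$. A *test* $\tau$ consists of a morphism $T\to S$, an open immersion $j:V\to T$ with complement $Z$, and an object $N\in\mathsf D(V)$. With $i_X:X_Z\to X_T$ the inclusion, put
$$\Delta_\tau(M)=i_X^!\,(M_T\otimes f_T^*j_*N).$$
We call $M$ *universally locally acyclic* (ULA) over $S$ if $\Delta_\tau(M)=0$ for all $\tau$. Equivalently, the map $M_T\otimes f_T^*j_*N\to j_{X*}(M_V\otimes f_V^*N)$ is always an isomorphism.

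### 1.2 Previous results

Deligne and Laumon [Lau, 2.1.1] considered étale sheaves on a smooth relative curve with finite flat boundary. They proved that the total conductor is lower semicontinuous, and that its constancy implies universal local acyclicity.

For isocrystals, after a partial result of Kedlaya [K06, 3.4.3], the best result I know is Lazda's [Laz]. Let $f:U\to S$ be the complement, in a smooth **proper** relative curve, of a divisor **étale** over $S$. Then the sum of the Swan conductors of an isocrystal $E$ on $U$ is constructible and lower semicontinuous. It is locally constant if and only if $f_!E$ is lisse. Lazda leaves the finite flat case as a question.

In higher dimension, direct images under smooth proper morphisms are lisse [A19]. This is now known even without Frobenius structures [Q], but it does not address ramification along a boundary. For étale sheaves, the semicontinuity half of the Deligne–Laumon theorem has been extended to ramification divisors in higher dimension [HY, HT].

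### 1.3 New results

**Theorem A.** *Let $f:X\to S$ be a smooth morphism of varieties of pure relative dimension $1$. Let $D\subset X$ be a closed subscheme, finite and flat over $S$, with complement $j:U\to X$. Let $E$ be an isocrystal of rank $r$ on $U$. For $s\in S$, with geometric point $\bar s$, put*
$$\varphi(s)=\sum_{x\in D_{\bar s}}\bigl(r+\mathrm{Sw}_x(E_{\bar s})\bigr).$$

1. *The function $\varphi$ is constructible and lower semicontinuous.*
2. *It is locally constant if and only if $j_!E$ is ULA over $S$.*
3. *If $f$ is proper, these conditions hold if and only if $(fj)_!E$ is lisse.*

Lazda's theorem is (1) and (3) for $f$ proper and $D$ étale over $S$.

For higher dimensions, fix $n\ge1$. Write $\mathbb P=\mathbb P^n_k$, let $\check{\mathbb P}$ be the dual space, and let $\pi:\mathbb P_S\to S$ be the projection. From now until the last step of §5, "point" means closed point.

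Call $M\in\mathsf D(\mathbb P_S)$ a *perverse family* if $M_C[1]$ is perverse (that is, a holonomic module) for every morphism $C\to S$ from a smooth curve.

For any $M\in\mathsf D(\mathbb P_S)$ and $s\in S$, let $\chi_i(M,s)$ be the Euler characteristic of the restriction of $M_s$ to an intersection of $i$ general hyperplanes. It vanishes for $i>n$. Define the *polar conductors*
$$\mu_i=(-1)^i(\chi_i-2\chi_{i+1}+\chi_{i+2}),\qquad i\ge 0.$$

For $n=1$ and $M=j_!E[1]$, the Grothendieck–Ogg–Shafarevich formula gives $\mu_0=\varphi$ and $\mu_1=r$. In general, the same formula identifies $\mu_i$, for $i<n$, with the total Artin conductor on $\mathbb P^1$ of the direct image of $M_s|_L[-i-1]$ along a general pencil. Here $L$ is a general linear subspace of codimension $i$.

**Theorem B.** *Let $S$ be any variety and $M\in \mathsf D(\mathbb P_S)$ a perverse family.*

1. *Each $\mu_i(M,\cdot)$ is nonnegative, constructible and lower semicontinuous.*
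2. *If $\mu=\sum_i\mu_i$ is locally constant, then $M$ is ULA over $S$ and $\pi_*M$ is lisse.*
3. *The function $\mu$ is locally constant if and only if, for every $m\geq 0$, there is an open set $W_m\subset\check{\mathbb P}^m\times S$, surjecting onto $S$, over which the pullback of $M$ to the universal intersection of $m$ hyperplanes is ULA. The same holds with "has lisse direct image" in place of "is ULA".*
4. *Suppose $\mu_i$ is locally constant for all $i\geq1$. Then $\chi_0$ is locally constant $\iff$ $M$ is ULA $\iff$ $\pi_*M$ is lisse.*

By (1), $\mu$ is locally constant exactly when all the $\mu_i$ are, or equivalently all the $\chi_i$.

**Corollary C.** *Let $f:U\to S$ be smooth of pure relative dimension $d$, and $E$ an isocrystal on $U$. Let $u:U\to\mathbb P_S$ be an affine quasi-finite $S$-morphism, for instance a closed immersion into $\mathbb A^n_S$. Suppose that for each $i\ge1$ the number $\chi_c(u_s^{-1}L,E)$, for $L$ general of codimension $i$, is locally constant in $s$. Then the $\mathcal H^q(f_!E)$ are all isocrystals if and only if $\chi_c(U_s,E)$ is locally constant.*

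No good compactification is required. Some hypothesis beyond constancy of $\chi_c$ is needed: replacing $U$ by $U\times\mathbb G_m$ makes $\chi_c$ identically zero, but does not make a non-lisse direct image lisse.

We keep two hypotheses of Lazda's general theorem: $k$ is perfect, and the constituents admit Frobenius structures.

### 1.4 Method

Theorem B rests on a relative form of the two-hyperplane argument in Beilinson's basic lemma [Be]. Polar invariants as a measure of equisingularity come from complex geometry, beginning with Teissier; see [Ti] for a global version.

Deligne's reduction of the local statement to a global one deforms a finite cover that trivialises the sheaf. An isocrystal usually has no such cover. We instead push forward to $\mathbb P^1$ and suppress the unwanted singularities by an Artin–Schreier twist whose total conductor stays constant when its poles collide. Twisting by a highly ramified character is a classical device of Deligne, and Artin–Schreier families with colliding poles appear in [PZ].

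## 2. Results used

For a locally closed subset $Y$, write $\mathbf 1_Y$ for the extension by zero of the unit object on $Y$. The support of an object is the set of points where its stalk is nonzero. We put $\dim\emptyset=-\infty$.

**(F1) Six functors** ([AC, §1], [A18, §§1.1, 1.5, 2.3]). The categories $\mathsf D(X)$ have the six operations and duality, with base change, projection formula and localisation triangles. If $h$ is smooth of relative dimension $d$, then $h^!\cong h^*[2d]$. If $h$ is finite étale and surjective, $N$ is a summand of $h_*h^*N$. External products commute with $!$-pullbacks.

**(F2) Constructibility** ([A18, §1.3]). Pullbacks are exact for the constructible t-structure, and an object with empty support is zero. Every object is lisse on the strata of some stratification. Consequently $\otimes$ is exact, direct images are left exact, and supports and stalk dimensions are constructible.

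**(F3) Perversity** ([AC, §§1.2–1.3]). The holonomic, or perverse, t-structure is glued along open–closed decompositions. On a smooth variety of pure dimension $d$, the lisse perverse objects are the $E[d]$ with $E$ an isocrystal. Thus
$$P\in{}^p\mathsf D^{\le0}\iff \dim\operatorname{supp}\mathcal H^{-e}P\le e\ \text{ for all }e.$$
External products are t-exact, and so is $h^*[d]$ for $h$ smooth of relative dimension $d$. For affine $h$, the functor $h_*$ is right t-exact and $h_!$ is left t-exact. If $h$ is also quasi-finite, both are t-exact.

**(F4) Isocrystals** ([A19, §3], [Ca], [A14]). The functor $\rho$ is fully faithful and commutes with pullback. An object whose pullback by a proper surjection is lisse is itself lisse. On a smooth variety, $\rho$ is a tensor functor, so isocrystals are dualisable. On a smooth variety we also have purity: $E\cong\mathcal H^0j_*j^*E$ for a dense open immersion $j$.

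**(F5) Semistable reduction** ([K11], [K07, 5.2.1, 5.3.1, 6.4.5]). Let $E$ be an isocrystal on a smooth dense open subset $V$ of a proper integral variety $\bar S$. After an alteration, $\bar S$ is smooth, $\bar S\setminus V$ is a strict normal crossings divisor, and $E$ extends to a convergent log isocrystal with nilpotent residues. On any smooth pair such an extension is unique. If the residues vanish along the boundary components meeting an open set $S\supset V$, then $E$ extends to an isocrystal on $S$.

These statements pass from $F$-isocrystals to our isocrystals, because unipotent monodromy is stable under extensions, and subobjects and morphisms extend from $V$ to $S$.

**(F6) Curves** ([AC, §1.5], [AM, §§3–4], [K07], [CM], [Ma]). Let $C$ be a smooth curve, $j:C\setminus\{c\}\to C$ the inclusion, and $E$ an isocrystal on $C\setminus\{c\}$. Let $h^0_c(E)$ be the dimension of the space of horizontal sections of $E$ over the Robba ring at $c$.

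- (a) The stalk $(\mathcal H^0j_*E)_c$ has dimension $h^0_c(E)\le\operatorname{rk}E$. Equality holds exactly when $E$ extends to an isocrystal on $C$.
- (b) The Swan conductor $\mathrm{Sw}_c(E)$ is the sum of the breaks, counted with multiplicity. It is étale local and invariant under extension of the ground field. If all breaks of $E'$ equal $\beta$ and all breaks of $E$ are smaller, then all breaks of $E\otimes E'$ equal $\beta$. For isocrystals with finite monodromy, the breaks are those of the associated Galois representation.
- (c) Let $C$ be proper and $\mathcal F$ a constructible module of generic rank $R$. Put $a_y(\mathcal F)=R-\dim\mathcal F_y+\mathrm{Sw}_y(\mathcal F)$. Then $\chi(C,\mathcal F)=R\chi(C)-\sum_ya_y(\mathcal F)$, the sum being over geometric points.

We also use the *curve test*: a constructible set is open if its preimage in every smooth connected curve is empty or cofinite.

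## 3. Local acyclicity and lisse complexes

**Lemma 3.1.** *ULA objects form a thick triangulated subcategory, stable under base change. Let $h:X\to Y$ be a morphism of varieties over $S$.*

- *(a) If $h$ is smooth, $h^*M$ is ULA if and only if $M$ is ULA on $h(X)$.*
- *(b) If $h$ is proper and $M$ is ULA, then $h_*M$ is ULA. The converse holds if $M$ is ULA outside a closed subset that is finite over $Y$.*
- *(c) If $Y\to S$ is smooth and $M\in\mathsf D(X)$ is ULA over $Y$, then $M$ is ULA over $S$.*

*Proof.* The first assertion follows from the definition. By (F1), $\Delta_\tau$ commutes with smooth pullback and proper pushforward. This gives (a) and the first half of (b). For the second half, $\Delta_\tau(M)$ is supported on a set finite over $Y_Z$, and a nonzero such object has nonzero direct image. For (c), smooth base change shows that a test over $S$ pulls back to a test over $Y$ with the same $\Delta(M)$. ∎

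In particular, being ULA is étale local on $X$ and on $S$.

**Proposition 3.2.** *For $G\in\mathsf D(S)$, the following are equivalent:*

- *(a) $G$ is lisse;*
- *(b) $G$ is ULA for $\mathrm{id}:S\to S$;*
- *(c) the pullback of $G$ to every smooth curve is lisse.*

*Proof.* **(a)⇒(b).** We must show that $i^!(E\otimes j_*N)=0$, where $E$ is an isocrystal on a variety $T$, the open immersion $j:V\to T$ has complement $i$, and $N\in\mathsf D(V)$. If $T$ is smooth, this holds because, for every $A$,
$$\operatorname{Hom}(i_*A,E\otimes j_*N)=\operatorname{Hom}(i_*A\otimes E^\vee,j_*N)=0.$$

In general, the objects $N$ with this property form a thick subcategory. By the smooth case, base change and the projection formula, it contains $a_{V*}N'$ whenever $a:T'\to T$ is proper and $T'$ is smooth.

Given $N\neq0$, choose a nonempty irreducible open subset $Y$ of the closure of its support in $V$. By de Jong's theorem, the closure of $Y$ in $T$ has a generically étale alteration $a$ with smooth source. Shrink $Y$ so that $a$ is finite étale over it. Then $N\otimes\mathbf 1_Y$ is a summand of $a_{V*}a_V^*(N\otimes\mathbf 1_Y)$. The localisation triangle and noetherian induction on the closure of the support finish the proof.

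**(b)⇒(c).** We may assume that $S$ is a smooth connected curve and that the lowest nonzero cohomology of $G$ is $\mathcal F=\mathcal H^0G$. Let $j:V\to S$ be a dense open subset on which $G$ is lisse, and put $E=j^*\mathcal F$. For every isocrystal $E'$ on $V$ we have $G\otimes j_*E'\cong j_*(j^*G\otimes E')$. Hence
$$\mathcal F\otimes\mathcal H^0j_*E'\cong\mathcal H^0j_*(E\otimes E').$$

Taking $E'$ trivial gives $\mathcal F\cong\mathcal H^0j_*E$. Taking $E'=E^\vee$ then gives
$$h^0_c(E)\,h^0_c(E^\vee)=h^0_c(E\otimes E^\vee)\qquad(c\notin V).$$

Over the Robba ring, horizontal sections that are independent over the constants are independent over the ring. So $H^0(E)\otimes H^0(E^\vee)\to H^0(E\otimes E^\vee)$ is injective, and therefore bijective. Its image contains the identity, so $E$ is generated by horizontal sections over the Robba ring.

By (F6a) and (F4), $\mathcal F$ is an isocrystal. It is thus ULA, and so is the truncation $\tau^{>0}G$. Conclude by induction on the number of nonzero cohomology objects.

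**(c)⇒(a).** By (F2), we may assume $G$ is a constructible module $\mathcal F$. By (F4) and (F5), we may assume $V\subset S\subset\bar S$ are as in (F5), with $E=\mathcal F|_V$ an isocrystal having a log extension with nilpotent residues.

Let $x\in S$ lie on exactly one boundary component. Choose a smooth curve $C\subset S$ that meets the boundary only at $x$, transversally. By uniqueness, the log extension restricts on $C$ to the isocrystal $\mathcal F|_C$. Its residue at $x$ is therefore zero. Since $x$ is arbitrary, $E$ extends to an isocrystal $\tilde E$ on $S$.

Adjunction gives a map $\mathcal F\to\mathcal H^0j_*E=\tilde E$. Every point of $S$ lies on a smooth connected curve meeting $V$. On that curve our map is a generically invertible map of isocrystals, so it is invertible. Hence it is an isomorphism on all stalks. ∎

Thus lisse complexes form a thick triangulated subcategory, and being lisse is étale local. A proper direct image to $S$ of a ULA object is lisse.

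**Corollary 3.3.** *Let $E$ be an isocrystal on $X$. If $M$ is ULA over $S$, so is $M\otimes E$. The converse holds if $E$ has positive rank everywhere. If $X$ is smooth over $S$, then $E$ is ULA.*

*Proof.* Tensor the triangle $i_*i^!A\to A\to j_*j^*A$ with an isocrystal $E$ and apply $i^!$. Proposition 3.2 gives $i^!(A\otimes E)\cong i^!A\otimes i^*E$. Hence $\Delta_\tau(M\otimes E)\cong\Delta_\tau(M)\otimes E|_{X_Z}$, which proves the first two claims. For the last, $\mathbf 1_X$ is ULA by Lemma 3.1(a). ∎

## 4. Proof of Theorem B

The Euler characteristic of $M_s$ on $H_1\cap\dots\cap H_i$ is a constructible function on $\check{\mathbb P}^i\times S$, by base change and (F2). Its generic value along the fibres over $S$ is therefore constructible. So $\chi_i$ and $\mu_i$ are well defined and constructible. They are additive in triangles and compatible with base change.

A general linear subspace may be defined only over a finite extension $k'/k$. We make the finite étale base change $S\otimes k'\to S$ without comment.

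### 4.1 Three lemmas

**Lemma 4.1.** *Let $P$ be perverse on $Y$, and let $Y'\subset Y$ be locally defined by $m$ equations. Then $P|_{Y'}[-m]\in{}^p\mathsf D^{\ge0}$. It is perverse if and only if*
$$\dim(Y'\cap\operatorname{supp}\mathcal H^{-e}P)\le e-m\quad\text{for all }e.$$
*This condition holds for a general fibre of a morphism to a smooth variety of pure dimension $m$. It also holds for the preimage of a general linear subspace of codimension $m$ under a morphism $Y\to\mathbb P$.*

*Proof.* For $m=1$, the inclusion $j$ of the complement is affine. The triangle $j_!j^*P\to P\to i_*i^*P$ and (F3) show that $i^*[-1]$ is left t-exact. Iterating gives the first claim. The criterion is (F3), and the last two claims are dimension counts. ∎

**Lemma 4.2.** *If $M_s$ is perverse and nonzero, with support of dimension $d$, then $\mu_d(M,s)>0$.*

*Proof.* Outside a closed set of dimension $<d$, the support is smooth and $M_s=E[d]$ with $E$ of positive rank. A general linear subspace of codimension $d$ meets the support in a nonempty finite subset of this locus. Hence $(-1)^d\chi_d>0$ and $\chi_{d+1}=\chi_{d+2}=0$. ∎

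**Lemma 4.3.** *Let $G[1]$ be perverse on a smooth connected curve $C$, so that $G$ is generically an isocrystal $E$. Then $\chi(G_c)\le\operatorname{rk}E$ for every point $c$. If equality holds, $G$ is lisse near $c$.*

*Proof.* Shrink $C$ around $c$ so that $G=E$ on $C\setminus\{c\}$. Perversity gives $i_c^!G\in\mathsf D^{\ge1}$, and $\mathcal H^qG=0$ for $q>1$. The triangle $i_{c*}i_c^!G\to G\to j_*E$ shows that $\mathcal H^qG=0$ for $q<0$ and that $\mathcal H^0G\subset\mathcal H^0j_*E$. Therefore
$$\chi(G_c)=\dim(\mathcal H^0G)_c-\dim(\mathcal H^1G)_c\le h^0_c(E)\le\operatorname{rk}E.$$
Equality forces $G=\mathcal H^0j_*E$ and $h^0_c(E)=\operatorname{rk}E$. Now apply (F6a) and (F4). ∎

### 4.2 One-dimensional bases

Over a smooth connected curve, write $\mu_i(M,\eta)$ for the value of $\mu_i(M,\cdot)$ at all but finitely many points.

**Proposition 4.4.** *Let $C$ be a smooth connected curve, $c\in C$, and $M\in\mathsf D(\mathbb P_C)$ with $M[1]$ perverse. Then, for all $i$,*
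$$\mu_i(M,\eta)\ge0\qquad\text{and}\qquad\mu_i(M,c)\le\mu_i(M,\eta).$$
*If $\mu_i(M,c)=\mu_i(M,\eta)$ for all $i$, then $\pi_*M$ is lisse near $c$.*

*Proof.* For a general linear subspace $L\subset\mathbb P$ of codimension $m$, put $M^L=M\otimes\mathbf 1_{L\times C}[-m]$. By Lemma 4.1, $M^L[1]$ is perverse. By the definition of the $\chi_i$ as generic values,
$$\mu_i(M^L,x)=\mu_{i+m}(M,x)\qquad(x=c,\eta).\tag{1}$$
So it suffices to prove the inequalities for $i=0$.

Put $B=\check{\mathbb P}\times\check{\mathbb P}$. Let $\mathbf H,\mathbf H'\subset\mathbb P_C\times B$ be the two universal hyperplanes, and $j,j'$ the inclusions of their complements. Put
$$\mathcal K=j_*\mathbf 1\otimes j'_!\mathbf 1,\qquad Q=\mathrm{pr}^*M\otimes\mathcal K\,[2n+1].$$

Zariski locally on $\mathbb P$, the universal hyperplane is a constant family of hyperplanes in $\check{\mathbb P}$. In such a trivialisation, with $a:\mathbb A^n\to\check{\mathbb P}$ the inclusion of the complement,
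$$Q\cong M[1]\boxtimes a_*\mathbf 1[n]\boxtimes a_!\mathbf 1[n].$$
Hence $Q$ is perverse, its $!$-restriction to $\mathbf H$ vanishes, and its $*$-restriction to $\mathbf H'$ vanishes. Thus $j_*j^*Q\cong Q\cong j'_!j'^*Q$.

Let $q$ be the projection to $C\times B$. It is proper, and both $qj$ and $qj'$ are affine. By (F3),
$$q_*Q\cong(qj)_*j^*Q\in{}^p\mathsf D^{\le0},\qquad q_*Q\cong(qj')_!j'^*Q\in{}^p\mathsf D^{\ge0}.$$
So $q_*Q$ is perverse. For general $b=(H,H')\in B$, put $G=\pi_*(M\otimes\mathcal K_b)$. Base change and Lemma 4.1 show that $G[1]$ is perverse on $C$.

Since $\mathbf H$ is a smooth divisor, localisation and (F1) show that $\mathcal K$ is an iterated extension of $\mathbf 1$, $\mathbf 1_{\mathbf H}[-1]$, $\mathbf 1_{\mathbf H'}[-1]$ and $\mathbf 1_{\mathbf H\cap\mathbf H'}[-2]$. Hence $G$ is an iterated extension of
$$\pi_*M,\qquad\pi_*M^H,\qquad\pi_*M^{H'},\qquad\pi_*M^{H\cap H'},\tag{2}$$
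each occurring once. For general $b$, it follows that $\chi(G_c)=\mu_0(M,c)$ and that $G$ has generic rank $\mu_0(M,\eta)$. Lemma 4.3 gives the inequalities.

For the last claim, use induction on the dimension of the support of $M$, the case $M=0$ being trivial. By (1) and induction, the last three objects in (2) are lisse near $c$. So is $G$, by Lemma 4.3. Hence so is $\pi_*M$. ∎

**Proof of Theorem B(1).** Semicontinuity follows from Proposition 4.4 and the curve test. Nonnegativity follows by applying the proposition to constant maps $C\to S$. Constant maps also show that every fibre of a perverse family is perverse. ∎

### 4.3 Hyperplane sections

The set of hyperplanes that are general for a fibre varies only constructibly with that fibre. The next lemma shows that constancy of the $\mu_i$ provides an open set of them.

**Lemma 4.5.** *Let $M$ be a perverse family over $S$ with all $\mu_i$ constant. Let $\mathbf H$ be the universal hyperplane and put $M'=\mathrm{pr}^*M\otimes\mathbf 1_{\mathbf H}[-1]\in\mathsf D(\mathbb P_{\check{\mathbb P}\times S})$. There is an open set $W\subset\check{\mathbb P}\times S$, surjecting onto $S$, such that $M'_W$ is a perverse family and $\mu_i(M',w)=\mu_{i+1}(M)$ for all $w\in W$ and all $i$.*

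*Proof.* Let $W'$ be the set of $w$ such that $M'_w$ is perverse. By Lemma 4.1 it is constructible, and dense in each fibre over $S$.

Let $C\to\check{\mathbb P}\times S$ be a morphism from a smooth connected curve, and let $c\in C$ map into $W'$. We claim that $M'_C[1]$ is perverse over a neighbourhood of $c$.

Put $P=M_C[1]$, and let $j$ be the inclusion of the complement of $\mathbf H_C$. Then $j_!j^*P\to P$ is a map of perverse objects with cone $M'_C[2]$. Let $Q'$, $I$ and $Q$ be its kernel, image and cokernel. We have a triangle
$$M'_C[2]\to Q\to Q'[2]\xrightarrow{+1}.$$
On the fibre over $c$, the outer terms lie in ${}^p\mathsf D^{\le-2}$, so $Q_c$ does too. But $Q_c\in{}^p\mathsf D^{\ge-1}$ by Lemma 4.1. Hence $Q_c=0$.

Proposition 4.4, applied to $I[-1]$, now gives
$$\mu_i(I[-1],\eta)\ \ge\ \mu_i(I[-1],c)=\mu_i(M_C,c)=\mu_i(M_C,\eta).$$
By additivity, $\mu_i(Q[-1],\eta)\le0$ for all $i$. The general fibres of $Q[-1]$ are perverse by Lemma 4.1, so they vanish by Lemma 4.2. Thus $Q=0$ over a neighbourhood of $c$, where $M'_C[1]=Q'$ is perverse. This proves the claim.

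By the claim and Lemma 4.1, almost all points of $C$ map into $W'$. So $W'$ is open, by the curve test. The claim also shows that $M'_{W'}$ is a perverse family.

By Theorem B(1), $\mu_i(M',\cdot)$ is lower semicontinuous on $W'$. Each fibre of $W'\to S$ is irreducible, and the generic value there is the constant $\mu_{i+1}(M)$. This constant is therefore the maximum of $\mu_i(M',\cdot)$. Take for $W$ the open set on which all these maxima are attained. ∎

### 4.4 End of the proof

**Proof of Theorem B(2).** We may assume that all $\mu_i$ are constant. By Propositions 4.4 and 3.2, $\pi_*M$ is lisse, and hence ULA.

We prove that $M$ is ULA by induction on the largest $i$ with $\mu_i\ne0$. If there is no such $i$, then $M=0$ by Lemma 4.2. Otherwise take $W$ as in Lemma 4.5. By induction, $M'_W$ is ULA over $W$. By Lemma 3.1(b) and (c), the pullback of $M$ to $\mathbf H_W$ is ULA over $S$.

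The projection $\mathbf H_W\to\mathbb P_S$ is smooth. By Lemma 3.1(a), $M$ is ULA on its image, which is open. Let $\Sigma$ be the closed complement. Each fibre $\Sigma_s$ is disjoint from some hyperplane, because $W\to S$ is surjective. So $\Sigma_s$ is finite, and $\Sigma$ is finite over $S$. Since $\pi_*M$ is ULA, Lemma 3.1(b) shows that $M$ is ULA. ∎

**Proof of Theorem B(3).** If $\mu$ is locally constant, apply Lemma 4.5 $m$ times and then part (2). This produces $W_m$ with the ULA property, which implies that the direct image is lisse.

Conversely, suppose the direct image is lisse on $W_m$. Its stalkwise Euler characteristic is locally constant. The fibres of $W_m\to S$ are irreducible, so this function is the pullback of $\chi_m$. As $W_m\to S$ is open and surjective, $\chi_m$ is locally constant. ∎

**Proof of Theorem B(4).** By hypothesis, $\chi_i$ is locally constant for $i\ge1$. If $\chi_0$ is too, then $M$ is ULA by part (2). If $M$ is ULA, then $\pi_*M$ is lisse. If $\pi_*M$ is lisse, then $\chi_0$ is locally constant by base change. ∎

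**Proof of Corollary C.** For a smooth curve $C\to S$, the variety $U_C$ is smooth of pure dimension $d+1$, and $u_{C!}$ is t-exact by (F3). Hence $u_!E[d]$ is a perverse family. Apply Theorem B(4). ∎

## 5. Proof of Theorem A

### 5.1 A finite étale chart

The first half of the next proof is the contraction argument of [BLR, §6.7].

**Lemma 5.1.** *Let $X,D$ be as in Theorem A, and let $s\in S$ with $D_s\neq\emptyset$. After replacing $S$ by a connected affine étale neighbourhood $\operatorname{Spec}A$ of $s$, there exist a monic polynomial $\theta\in A[t]$ of positive degree, an open set $X^\circ\subset X$ containing $D$, and a finite étale $S$-morphism*
$$g:X^\circ\to\Omega:=\mathbb P^1_S\setminus V(\theta).$$

*Proof.* Take $S$ affine and choose a compactification $X\subset\bar X$, proper over $S$. The subscheme $D$ is an effective Cartier divisor on $X$ and is closed in $\bar X$. So it is an effective Cartier divisor on $\bar X$.

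As $D$ is affine, the maps
$$H^1(\bar X,\mathcal O((m-1)D))\to H^1(\bar X,\mathcal O(mD))$$
are surjective. These modules are noetherian, so the maps are bijective for $m\gg0$. For such $m$, every section of $\mathcal O(mD)|_D$ lifts to $\bar X$. After shrinking $S$, we obtain a section of $\mathcal O(mD)$ with no zero on $D$. Together with the section $1$, it defines a proper map $g_0:\bar X\to\mathbb P^1_S$ with $g_0^{-1}(\infty_S)=D$ as sets.

There is an open neighbourhood of $\infty_S$ over which $g_0$ is finite and whose preimage $X_0$ lies in $X$. The Stein factorisation $Y$ of $g_0$ is finite over $\mathbb P^1_S$, and hence projective over $S$. It contains $X_0$ as an open subscheme, and $Y\setminus X_0$ has finite fibres over $S$.

Fix a projective embedding of $Y$. Over $\bar k$, take a general form $F_0$ of large degree vanishing at the points of $D_{\bar s}$. Among such forms:

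- vanishing at a given point of $(Y\setminus X_0)_{\bar s}$ has codimension one;
- vanishing doubly at a given point of $D_{\bar s}$ has codimension one;
- vanishing doubly at a given point of the curve $(X_0\setminus D)_{\bar s}$ has codimension two.

So the zeros of $F_0$ on $Y_{\bar s}$ lie in $X_0$ and are simple. Choose a form $F_1$ of the same degree that vanishes at none of them.

After a finite extension of constants and shrinking $S$, these forms have no common zero on $Y$. They define a finite map $g=F_1/F_0:Y\to\mathbb P^1_S$. By the fibrewise criterion, $g$ is étale at every point above $(\infty,s)$. So there is an open neighbourhood of $(\infty,s)$ over which $g$ is finite étale and whose preimage lies in $X_0$.

After shrinking $S$, the complement of this neighbourhood lies in $\mathbb A^1_S$ and is finite over $S$. It is therefore contained in $V(\theta)$ for a monic $\theta$ of positive degree. Finally, $g(D_s)=\{\infty\}$, so a last shrinking gives $g(D)\subset\Omega$. Put $X^\circ=g^{-1}(\Omega)$. ∎

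### 5.2 The twist

We first prove Theorem A with $\varphi$ restricted to closed points. Parts (1) and (2) are étale local on $S$. They hold where $D$ is empty, by Corollary 3.3. We may thus assume the situation of Lemma 5.1.

Let $\iota:\Omega\to\mathbb P^1_S$ be the inclusion and put $\mathcal F=g_*(j_!E|_{X^\circ})$. By §3, this is an isocrystal of rank $R=r\deg g$ outside $g(D)$. Since $g$ is finite étale,
$$\sum_{y\in\Omega_{\bar s}}a_y(\mathcal F_s)=\varphi(s).\tag{3}$$
By (F6c),
$$\chi(\mathbb P^1_s,\iota_!\mathcal F)=2R-\varphi(s)-\sum_{y\in V(\theta)_{\bar s}}\bigl(R+\mathrm{Sw}_y(\mathcal F_s)\bigr).$$
The left side is constructible in $s$, hence bounded. So there is an integer $b\geq0$ bounding all breaks of $\mathcal F_s$ at the roots of $\theta_{\bar s}$, for all $s$.

Let $\mathcal A_0$ be the isocrystal of rank $p-1$ on $\mathbb A^1$ complementary to the trivial summand in the direct image of $\mathbf 1$ under $z\mapsto z^p-z$. Choose an integer $\nu>b+2$ **divisible by $p$**, and put
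$$h=t/\theta(t)^\nu\in\mathcal O(\Omega),\qquad \mathcal A=h^*\mathcal A_0 .$$

Let $y$ be a root of $\theta_{\bar s}$ of multiplicity $m_y$. Modulo functions of the form $z^p-z$, we have on the geometric fibre
$$h=\frac{t-y}{\theta^\nu}+\Bigl(\frac{y^{1/p}}{\theta^{\nu/p}}\Bigr)^p\ \equiv\ \frac{t-y}{\theta^\nu}+\frac{y^{1/p}}{\theta^{\nu/p}}.$$
Since $\nu\ge3$, we have $\nu m_y-1>\nu m_y/p$. So the right side has a pole of exact order $\nu m_y-1$ at $y$, and this order is prime to $p$. All breaks of $\mathcal A_s$ at $y$ therefore equal $\nu m_y-1$, which exceeds $b$.

By (F6b), all breaks of $\mathcal F_s\otimes\mathcal A_s$ at $y$ equal $\nu m_y-1$. Put $\mathcal G=\iota_!(\mathcal F\otimes\mathcal A)$. Then $a_y(\mathcal G_s)=(p-1)R\nu m_y$, and so
$$\sum_{y\in V(\theta)_{\bar s}}a_y(\mathcal G_s)=(p-1)R\nu\deg\theta.\tag{4}$$
This is independent of $s$, however the roots of $\theta$ collide.

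### 5.3 Conclusion

The morphism $u:X^\circ\setminus D\to\mathbb P^1_S$ is affine and étale, and $\mathcal G=u_!(E\otimes g^*\mathcal A)$. As in the proof of Corollary C, $\mathcal G[1]$ is a perverse family. By (F6c), (3) and (4), its polar conductors are
$$\mu_1=(p-1)R,\qquad\mu_0(s)=(p-1)\bigl(\varphi(s)+R\nu\deg\theta\bigr).\tag{5}$$

**Part (1)** follows from (5) and Theorem B(1).

**Part (2).** By Corollary 3.3, $j_!E$ is always ULA outside $D$. By the same corollary and Lemma 3.1(b),
$$j_!E\text{ is ULA}\iff\mathcal F\text{ is ULA}\iff\mathcal G|_\Omega\text{ is ULA}.\tag{6}$$
If $\varphi$ is locally constant, then $\mathcal G$ is ULA by (5) and Theorem B(2). So $j_!E$ is ULA. This proves one implication for all $(X,D,E)$.

Apply that implication to the curve $\mathbb P^1_S\setminus g(D)$, the finite flat divisor $V(\theta)$, and the isocrystal $\mathcal F\otimes\mathcal A$. Their conductor function is constant by (4). So $\mathcal G$ is always ULA outside $g(D)$.

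If now $j_!E$ is ULA, then (6) shows that $\mathcal G$ is ULA everywhere. By Theorem B(4) and (5), $\varphi$ is locally constant.

**Part (3).** Return to the original $S$ and suppose $f$ is proper. If $j_!E$ is ULA, then $(fj)_!E=f_*j_!E$ is lisse. Conversely, if $(fj)_!E$ is lisse, then
$$\chi_c(U_s,E)=r\chi(X_s)-\varphi(s)$$
is locally constant. So is $\chi(X_s)$, and hence so is $\varphi$.

**Non-closed points.** Let $k'$ be an algebraically closed field of infinite transcendence degree over $k$. Apply part (1) for closed points over $k'$, with coefficient field $K\otimes_{W(k)}W(k')$.

Swan conductors are invariant under ground field extension. So the resulting function on $S(k')$ is the pullback of $\varphi$ along the surjection from $S(k')$ onto the set of all scheme points of $S$. It takes finitely many values. Its sublevel sets are Zariski closed and stable under $\operatorname{Aut}(k'/k)$, so they come from closed subsets of $S$.

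Thus $\varphi$ is constructible and lower semicontinuous on the whole scheme $S$. A constructible function on a variety is locally constant exactly when its restriction to closed points is. Parts (2) and (3) therefore hold as stated. ∎

**Example.** Take $S=\operatorname{Spec}k[s]$, $X=\mathbb P^1_S$, $\theta=t(t-s)$, $D=V(\theta)$ and $E=\mathcal A$, with $\nu\ge3$ divisible by $p$. By §5.2, $\varphi$ is constant, equal to $2\nu(p-1)$. So $j_!E$ is ULA and its direct image is lisse. The two boundary points collide at $s=0$, so no surjective base change brings this family under the hypotheses of [Laz].
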